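\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Higher order Goh conditions]{Higher order Goh conditions in corank $1$:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Goh conditions of order $n\geq3$ of Boarotto, Monti
and Socionovo for strictly singular length-minimizing curves of corank $1$. For
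$n=3$ we prove their theorem as stated. For $n\geq4$ an example shows that the
statement needs one more hypothesis, and we prove it under either of two such
hypotheses. The first is automatic when the lower intrinsic differentials
vanish, the second when the structure and the control are analytic.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of a sub-Riemannian length-minimizing curve is hard to study when
its control is a critical point of the end-point map, because the curve need not
solve the Hamiltonian equations. Conditions of Goh type are a partial
substitute: they say that a covector transported along the curve annihilates
the brackets of a given length. This paper is about a simple way to obtain them.

Let $(M,\Delta,g)$ be a smooth sub-Riemannian manifold of dimension $m$, with a
bracket-generating orthonormal frame $f_1,\dots,f_d$. Let $I=[0,1]$ and
$X=L^2(I;\R^d)$, with scalar product $(\cdot,\cdot)$. A control $u\in X$
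determines the horizontal curve $\gamma=\gamma_u$ that starts from a fixed point
and solves
\begin{equation}\label{ode}
 \dot\gamma=\sum_{i=1}^d u_if_i(\gamma).
\end{equation}
The end-point map is $F(u)=\gamma_u(1)$, the length is $\|u\|_1$, and the energy
is $J(u)=\frac12\|u\|_2^2$. As usual, length-minimizing curves are parametrized
with constant speed, so that they also minimize $J$ for fixed end-points.

Put $K=\ker(d_uF)$. The \emph{corank} of $\gamma$ is the codimension of
$\im(d_uF)$, and $\gamma$ is \emph{singular} if this is positive. A singular
curve is \emph{strictly singular} if $d_uJ=(u,\cdot)$ is not of the form
$\mu\circ d_uF$ for a covector $\mu$, that is, if
\begin{equation}\label{strict}
 K\not\subset u^\perp .
\end{equation}
Let $P_t^1$ be the flow of \eqref{ode} from time $t$ to time $1$. An
\emph{adjoint curve} is a curve $\lambda(t)=(P_t^1)^*\lambda(1)$ with
$\lambda(1)\in\im(d_uF)^\perp$. The \emph{Goh conditions of order $n$} are
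\begin{equation}\label{goh}
 \big\langle\lambda(t),[f_{j_n},[\dots[f_{j_2},f_{j_1}]\dots]](\gamma(t))\big\rangle=0,
 \qquad t\in I,\quad 1\le j_1,\dots,j_n\le d .
\end{equation}

Strictly singular minimizers exist \cite{Mon94,LS95}. They have no corners
\cite{HL16}, but they need not be smooth \cite{CJM25}; see \cite{LL26} for
recent regularity estimates in terms of the brackets annihilated by an adjoint
curve. Conditions \eqref{goh} with $n=2$ go back to Goh \cite{Goh66} and, in
this setting, to Agrachev and Sarychev \cite{AS96}. A partial result for $n=3$
is in \cite{BMP20}. Boarotto, Monti and Socionovo \cite{BMS} treated every
$n\geq 3$, under a hypothesis that we now recall.

Fix a complement $E$ of $K$ in $X$; this is the space $\mathrm{coim}(d_uF)$ of
\cite{BMS}. The domain $\dom(\D^n_uF)$ of the $n$th intrinsic differential
consists of the $(v_1,\dots,v_{n-1})\in K\times E^{n-2}$ such that, in a chart,
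\begin{equation}\label{domain}
 F\Big(u+\sum_{k=1}^{n-1}\frac{\eps^k}{k!}v_k\Big)=F(u)+O(\eps^n).
\end{equation}
Let $A_n\subset K$ be the set of the first components $v_1$ of its elements. The
domain \emph{has finite codimension} if $A_n$ contains a linear space of finite
codimension in $X$ \cite[Definitions 2.2 and 2.5]{BMS}.

Theorem 1.1 of \cite{BMS} asserts that \eqref{goh} holds along every strictly
singular length-minimizing curve of corank $1$ for which $\dom(\D^n_uF)$ has
finite codimension. We do not prove the assertion in this generality, because
for $n\geq4$ it is false. What we prove is the following.

\begin{theorem}\label{main}
Let $\gamma=\gamma_u$ be a strictly singular length-minimizing curve of corank
$1$, let $n\geq3$, and let $A_n$ contain a linear space $W$ of finite
codimension in $X$. Assume one of the following:
\begin{itemize}
\item[i)] $n=3$;
\item[ii)] $W\not\subset u^\perp$;
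\item[iii)] every sub-arc of $\gamma$ is strictly singular of corank $1$.
\end{itemize}
Then every adjoint curve satisfies \eqref{goh}.
\end{theorem}

\begin{theorem}\label{counter}
For every $n\geq4$ there are a smooth sub-Riemannian structure of rank $3$ on
$\R^5$ and a strictly singular length-minimizing curve of corank $1$ such that
$\dom(\D^n_uF)$ has finite codimension and \eqref{goh} fails. For $n=4$ this
holds for every choice of $E$. For $n\geq5$ it holds for every
$E\subset u^\perp$, and such complements exist.
\end{theorem}

Condition ii) is the strict singularity \eqref{strict}, required of $W$ instead
of $K$. It is automatic when $\D^k_uF=0$ for $2\le k<n$, the sufficient
condition for finite codimension given in \cite{BMS}, because then one can take
$W=K$. Condition iii) is automatic when the frame and $u$ are real-analytic. See
Remarks~\ref{lower} and \ref{analytic}.

The argument of \cite{BMS} rests on an open mapping theorem of order $n$, the
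chronological expansion of $F$, generalized Jacobi identities, and a linear
system built from iterated trigonometric integrals. We use none of these. In
Section~\ref{sec:red} the implicit function theorem replaces the end-point
constraint by one scalar equation $\phi=0$. In Section~\ref{sec:sign} the
intermediate value theorem shows that, at a minimizer, the $n$th Taylor term of
$\phi$ has constant sign on a subspace of finite codimension. In
Section~\ref{sec:comm} we show that on every such subspace this term approaches
both the left-hand side of \eqref{goh} and its opposite. Cases i) and ii)
follow at once. In Section~\ref{sec:goh} we also reduce iii) to ii).
Section~\ref{sec:ex} contains the example and locates the gap in \cite{BMS}.

The ingredients are classical. The reduction is that of Lyapunov and Schmidt.
Variations concentrated near one time are used in \cite{AS96,BMP20,BMS}.
Commutators of flows come from the proof of Chow's theorem. Variations of this
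kind give Goh conditions of all orders for problems in which large controls
have no cost \cite{CS16,AMR20}, and bracket flows serve as end-point corrections
in \cite{LL26}. Our example is built with cut-off functions that make the corank
of sub-arcs jump, a device used for another purpose by Mietton and Rizzi
\cite{MR20}.

\section{Intrinsic differentials and a scalar equation}\label{sec:red}

The solution of \eqref{ode} depends smoothly on the initial point and on the
control in the $L^1$-norm. This standard fact is the implicit function theorem
applied, in charts, to the equation $\eta=x+\int_0^{\,\cdot}\sum_iw_if_i(\eta)\,dt$
in the space of continuous curves $\eta$. Thus $F$ is smooth near $u$ in
$L^1=L^1(I;\R^d)$.

Let $\gamma$ have corank $1$. Choose coordinates near $\gamma(1)$ in which
$F(u)=0$ and $\im(d_uF)=\R^{m-1}\times\{0\}$, and write $F=(F',F_m)$. Then
$d_uF_m=0$, and $d_uF':E\to\R^{m-1}$ is an isomorphism. Up to a constant factor,
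the adjoint curve is the one with $\lambda(1)=dx_m$.

\begin{lemma}\label{red}
There are smooth maps $e$ and $\phi$, defined near $0\in L^1$ and with values in
$E$ and $\R$, such that $e(0)=0$ and
\begin{equation}\label{phi}
 F(u+v+e(v))=(0,\phi(v)).
\end{equation}
We have $d_0\phi=0$, $e(v)=O(\|v\|_1^2)$ for $v\in K$, and, for all small $v$,
\begin{equation}\label{compare}
 |\phi(v)-F_m(u+v)|\le C\|v\|_1\,|F(u+v)| .
\end{equation}
A vector $v\in K$ belongs to $A_n$ if and only if $\phi(\eps v)=O(\eps^n)$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $F'(u+v+e)=0$ has a unique small solution
$e=e(v)\in E$, and $\|e(v)\|_1\le C|F'(u+v)|$. This bound is $O(\|v\|_1)$, and it
is $O(\|v\|_1^2)$ for $v\in K$. Define $\phi$ by \eqref{phi}. Since $d_uF_m=0$,
we have $d_0\phi=0$, and $dF_m=O(\|v\|_1)$ on the segment from $u+v$ to
$u+v+e(v)$. This gives \eqref{compare}.

By uniqueness, $\phi(v+c)=\phi(v)$ for small $c\in E$. So \eqref{domain} and
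\eqref{compare} imply $\phi(\eps v_1)=O(\eps^n)$. Conversely, if $v_1\in K$ and
$\phi(\eps v_1)=O(\eps^n)$, then the derivatives $v_2,\dots,v_{n-1}$ of
$\eps\mapsto e(\eps v_1)$ at $0$ satisfy \eqref{domain}.
\end{proof}

Let $\phi_k(v)=\frac1{k!}d_0^k\phi(v,\dots,v)$, a continuous homogeneous
polynomial on $L^1$. By the lemma,
\[
 A_n=\{v\in K\mid \phi_k(v)=0\text{ for all }k<n\}.
\]
This set is closed in $X$, so from now on we take $W$ closed. Taylor's formula
gives
\begin{equation}\label{taylor}
 \phi(w)=\phi_n(w)+O(\|w\|_1^{n+1}),\qquad w\in A_n .
\end{equation}

\begin{remark}\label{lower}
The intrinsic differential $\D^n_uF(v_1,\dots,v_{n-1})$ of \cite{BMS} is the
$n$th derivative at $\eps=0$ of the last component of the left-hand side of
\eqref{domain}. By \eqref{compare} it equals $n!\,\phi_n(v_1)$. Hence, if
$\D^k_uF=0$ for $2\le k<n$, then $A_n=A_{n-1}=\dots=A_2=K$.
\end{remark}

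\section{Sign of the $n$th differential at a minimizer}\label{sec:sign}

This section is the only place in the proof where minimality is used.

\begin{proposition}\label{sign}
In cases {\rm i)} and {\rm ii)} of Theorem~\ref{main}, there is a closed
subspace $W_0\subset W$ of finite codimension on which $\phi_n$ does not take
both signs.
\end{proposition}

\begin{proof}
By \eqref{strict} there is $\zeta\in K$ with $(u,\zeta)=-1$. In case ii) we
choose $\zeta\in W$. Let
\[
 W_0=\{w\in W\mid (u,w)=0,\ d_0^2\phi(w,\zeta)=0\}.
\]
For $w\in W_0$ and $\eps>0$ put $v=\eps w+\eps^{7/4}\zeta\in K$. As $\eps\to0$,
uniformly for $w$ in bounded subsets of $W_0$, we have
\begin{align}
 J(u+v+e(v))&=J(u)-\eps^{7/4}+O(\eps^2),\label{energy}\\
 \phi(v)&=\eps^n\phi_n(w)+o(\eps^n).\label{lead}
\end{align}
The first formula holds because $e(v)=O(\eps^2)$ in the finite-dimensional space
$E$. In case ii), the second is \eqref{taylor}, because $v\in W$. In case i), it
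follows from $\phi(v)=\phi_2(v)+\phi_3(v)+O(\eps^4)$ and
$\phi_2(v)=\eps^{7/2}\phi_2(\zeta)$.

Suppose that $\phi_n(w_-)<0<\phi_n(w_+)$ with $w_\pm\in W_0$. For small $\eps$,
by \eqref{lead} and the intermediate value theorem, $\phi(v)=0$ for some $w$ on
the segment from $w_-$ to $w_+$. Then $u+v+e(v)$ has the same end-point as $u$
by \eqref{phi}, and smaller energy by \eqref{energy}. This contradicts
minimality.
\end{proof}

\section{Expansion of the end-point map along commutators}\label{sec:comm}

Fix $n\geq2$ and let $B=\pm[f_{j_n},[\dots[f_{j_2},f_{j_1}]\dots]]$, with either
sign. The next lemma is classical, see for instance \cite{MM92}. We recall its
proof.

\begin{lemma}\label{comm}
There is a piecewise constant control $v$ with $\int_Iv\,dt=0$ such that the
time-one flow $\Gamma_\eps$ of the control $\eps v$ satisfies, in any chart,
\[
 \Gamma_\eps(x)=x+\eps^nB(x)+O(\eps^{n+1}).
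\]
\end{lemma}

\begin{proof}
Start from $\exp(\pm\eps f_{j_1})$. Suppose that
$\Gamma_\eps=\id+\eps^kY+O(\eps^{k+1})$ for a vector field $Y$, and let
$S_\eta=\exp(\eta f_j)$. Then
\[
 \Gamma_\eps^{-1}\circ S_\eta^{-1}\circ\Gamma_\eps\circ S_\eta
 =\id+\eps^k(S_\eta^*Y-Y)+\eps^{k+1}R(\eps,\eta)
\]
with $R$ smooth. The left-hand side is the identity for $\eta=0$, so
$R=O(\eta)$. Also $S_\eta^*Y-Y=\eta[f_j,Y]+O(\eta^2)$. For $\eta=\eps$ we obtain
$\id+\eps^{k+1}[f_j,Y]+O(\eps^{k+2})$. After $n-1$ steps we have a composition
of flows $\exp(\pm\eps f_j)$, and this is the flow of a control $\eps v$ with
$v$ piecewise constant. Each factor occurs as often as its inverse, so
$\int_Iv\,dt=0$.
\end{proof}

\begin{proposition}\label{limit}
Let $\gamma$ have corank $1$ and let $W\subset A_n$ be a closed subspace of
finite codimension in $X$. For almost every $t\in I$ there are $w^s\in W$,
$s>0$, such that
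\[
 \lim_{s\to0}\phi_n(w^s)=\langle\lambda(t),B(\gamma(t))\rangle .
\]
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_h$ be an orthonormal basis of $W^\perp\subset X$, and let
$t\in(0,1)$ be a Lebesgue point of all the $a_j$. With $v$ as in
Lemma~\ref{comm}, put
\[
 v^s(\tau)=\frac1s\,v\Big(\frac{\tau-t}{s}\Big)\ \text{ for }\tau\in[t,t+s],
 \qquad v^s=0\ \text{ elsewhere}.
\]
Then $\|v^s\|_1=\|v\|_1$. Since $v^s$ has zero mean,
\[
 |(a_j,v^s)|\le\frac{\|v\|_\infty}{s}\int_t^{t+s}|a_j(\tau)-a_j(t)|\,d\tau
 \longrightarrow0 .
\]
So $w^s=v^s-\sum_j(a_j,v^s)a_j$ lies in $W$, and $\|w^s-v^s\|_1\to0$.

Fix a small $\eps>0$. When $[t,t+s]$ is rescaled to $I$, the control
$u+\eps v^s$ on this interval becomes $s\,u(t+s\,\cdot)+\eps v$, which tends to
$\eps v$ in $L^1$. Hence $F(u+\eps v^s)\to P_t^1(\Gamma_\eps(\gamma(t)))$. As
$F$ is Lipschitz near $u$ in $L^1$, we get
\begin{equation}\label{needle}
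 \lim_{s\to0}F(u+\eps w^s)=P_t^1\big(\Gamma_\eps(\gamma(t))\big)
 =\eps^n(P_t^1)_*B(\gamma(t))+O(\eps^{n+1}).
\end{equation}
On the other hand, the $w^s$ are bounded in $L^1$. By \eqref{taylor} and
\eqref{compare}, with $C$ independent of $s$ and $\eps$,
\[
 |\eps^n\phi_n(w^s)-F_m(u+\eps w^s)|\le C\eps^{n+1}+C\eps\,|F(u+\eps w^s)| .
\]
The last component of $(P_t^1)_*B(\gamma(t))$ is
$\langle\lambda(t),B(\gamma(t))\rangle$. Dividing by $\eps^n$ and using
\eqref{needle}, we find
\[
 \limsup_{s\to0}\big|\phi_n(w^s)-\langle\lambda(t),B(\gamma(t))\rangle\big|
 \le C'\eps .
\]
The left-hand side does not depend on $\eps$, so it is zero.
\end{proof}

\section{Goh conditions of order $n$}\label{sec:goh}

\begin{proof}[Proof of Theorem~\ref{main}, cases {\rm i)} and {\rm ii)}]
If \eqref{goh} fails for a bracket $B$, then by continuity it fails on an
interval of times. Apply Proposition~\ref{limit} to $B$ and to $-B$, on the
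subspace $W_0$ of Proposition~\ref{sign}. It shows that $\phi_n$ takes both
signs on $W_0$, a contradiction.
\end{proof}

\begin{remark}
For $2\le k<n$ we have $W\subset A_k$ and $\phi_k=0$ on $W$. By
Proposition~\ref{limit}, the Goh conditions of all orders $k<n$ therefore follow
from the finite codimension of $\dom(\D^n_uF)$ alone, without minimality and
without i)--iii).
\end{remark}

For case iii) we show that the lower differentials vanish on many sub-arcs.
Given an interval $T\subset I$, let $X_T$ be the space of controls vanishing
outside $T$. We say that $T$ \emph{carries a variation of order $k$} if there is
a smooth curve $c$ in $X_T$, with $c(0)=0$, such that
\[
 F(u+c(\sigma))=(0,b\,\sigma^k)+O(\sigma^{k+1}),\qquad b\neq0 .
\]
Necessarily $k\geq2$. The proof of the next lemma is the usual way of bounding
from below the number of products needed to write a polynomial, as in
\cite{AH20}.

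\begin{lemma}\label{count}
Let $W\subset A_n$ be a closed subspace of codimension $h$ in $X$, and let
$k<n$. Among pairwise disjoint intervals, at most $2h$ carry a variation of
order $k$.
\end{lemma}

\begin{proof}
Suppose that $N=2h+1$ disjoint intervals, numbered from left to right, carry
variations $c_i$ of order $k$ with coefficients $b_i$. For small $\tau\in\R^N$
let $c(\tau)=\sum_ic_i(\tau_i)$. Let $Q^i_\sigma$ be the inverse of the time-one
flow of $u$, followed by the time-one flow of $u+c_i(\sigma)$. Then
$Q^i_0=\id$, so
\[
 Q^i_\sigma(x)=x+F(u+c_i(\sigma))+O(|\sigma||x|).
\]
Since $F(u+c(\tau))=Q^N_{\tau_N}\circ\dots\circ Q^1_{\tau_1}(0)$, we obtain
$F(u+c(\tau))=(0,\sum_ib_i\tau_i^k)+O(|\tau|^{k+1})$. By \eqref{compare},
\[
 \phi(c(\tau))=\sum_{i=1}^Nb_i\tau_i^k+O(|\tau|^{k+1}).
\]
Let $\pi$ be the orthogonal projection onto $W$ and let $a_1,\dots,a_h$ be an
orthonormal basis of $W^\perp$. Integrating $d\phi$ from $\pi v$ to $v$ gives
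\[
 \phi(v)=\phi(\pi v)+\sum_{j=1}^h(a_j,v)\,\psi_j(v),
\]
where the $\psi_j$ are smooth, $\psi_j(0)=0$ because $d_0\phi=0$, and
$\phi(\pi v)=O(\|v\|_2^n)$ by \eqref{taylor}. Put $v=c(\tau)$ and take Taylor
polynomials of degree $k$ of the factors. We find polynomials $p_j,q_j$
vanishing at $0$ such that
\[
 R:=\sum_{j=1}^hp_jq_j=\sum_{i=1}^Nb_i\tau_i^k+\text{terms of degree}>k .
\]
By the right-hand side, $0$ is an isolated zero of $\nabla R$ in $\C^N$. By the
left-hand side, $\nabla R$ vanishes on the set of common zeros of all the $p_j$
and $q_j$, which contains $0$. But an algebraic subset of $\C^N$ defined by
$2h<N$ equations has no isolated points \cite[Proposition I.7.1]{Har77}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm iii)}]
By Lemma~\ref{count}, every interval contains an interval $T=[t_0,t_1]$ that
carries no variation of order less than $n$. On $u+X_T$, the map $F$ is the
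end-point map of $\gamma|_T$ followed by the local diffeomorphism $P^1_{t_1}$.
Since $\gamma|_T$ has corank $1$, we have $d_uF(X_T)=\im(d_uF)$, and
Lemma~\ref{red} gives maps $e_T,\phi_T$ for this restriction of $F$. For
$v\in K\cap X_T$, the curve $c(\sigma)=\sigma v+e_T(\sigma v)$ lies in $X_T$ and
$F(u+c(\sigma))=(0,\phi_T(\sigma v))$. By the choice of $T$,
$\phi_T(\sigma v)=O(\sigma^n)$.

So the set $A_n$ of the minimizer $\gamma|_T$ is the whole kernel. As
$\gamma|_T$ is strictly singular, case ii) applies to it and to its adjoint
curve $\lambda|_T$. Thus \eqref{goh} holds on a dense set of times, and by
continuity on $I$.
\end{proof}

\begin{remark}\label{analytic}
Let $\xi_i(t)=(P_t^1)_*f_i(\gamma(t))$, so that
$d_uF(v)=\int_I\sum_iv_i\xi_i\,dt$. The corank and the strict singularity of
$\gamma|_T$ are determined by which covectors $\mu$ satisfy
$\langle\mu,\xi_i\rangle=0$, respectively $\langle\mu,\xi_i\rangle=u_i$, on $T$
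for all $i$. If the frame and $u$ are analytic, these identities extend from $T$
to $I$. Hence iii) follows from the other hypotheses of Theorem~\ref{main}.
\end{remark}

\section{An example of singular minimizer}\label{sec:ex}

We prove Theorem~\ref{counter}. Fix $n\geq4$ and smooth functions
$\chi,a:\R\to[0,1]$ such that
\[
 \chi=1\text{ on }(-\infty,\tfrac25],\quad \chi=0\text{ on }[\tfrac35,\infty),
 \quad a=0\text{ on }[\tfrac15,\tfrac45],\quad a(0)=a(1)=1 .
\]
Let $b=-\chi'$, and let $\kappa\in(0,1]$ be a small constant. On $\R^5$, with
coordinates $(x_1,x_2,x_3,y,z)$, put $\alpha=\kappa(a(x_1)+x_3^n)$ and declare
orthonormal the vector fields
\begin{gather*}
 f_1=\partial_{x_1}+b(x_1)y^2\partial_z,\qquad
 f_3=\partial_{x_3}+\kappa^2x_2^{n-1}\partial_z,\\
 f_2=\tilde f_2-\chi(x_1)\alpha f_1,\qquad\text{where}\quad
 \tilde f_2=\partial_{x_2}+\alpha\,\partial_y .
\end{gather*}
They span a distribution of rank $3$ that contains $\tilde f_2$. It is
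bracket-generating, because
\begin{equation}\label{brackets}
 (\ad\,\tilde f_2)^{n-1}f_3=\kappa^2(n-1)!\,\partial_z,\qquad
 (\ad\,f_3)^n\tilde f_2=\kappa\,n!\,\partial_y .
\end{equation}
The trajectory from the origin with control $w$ exists on all of $I$ and solves
\begin{gather*}
 \dot x_1=w_1-\chi(x_1)\dot y,\qquad \dot x_2=w_2,\qquad \dot x_3=w_3,\\
 \dot y=\kappa(a(x_1)+x_3^n)w_2,\qquad
 \dot z=b(x_1)y^2\dot x_1+\kappa^2x_2^{n-1}w_3 .
\end{gather*}
We study the curve $\gamma(t)=(t,0,0,0,0)$, with control $u=(1,0,0)$. For a
control $w$ we set
\[
 Y=\int_Iw_1\,dt-1=(u,w-u),\qquad r=\int_I\sqrt{w_2^2+w_3^2}\,dt .
\]
Below, constants $C$ do not depend on $\kappa$ or $w$.

\begin{lemma}\label{est}
If $\kappa$ is small, every trajectory from the origin with
$\|w\|_1\le\frac{11}{10}$ and $x_1(1)=1$ satisfies
\begin{equation}\label{key}
 |z(1)-Y^2|\le C\kappa^2r^n .
\end{equation}
\end{lemma}

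\begin{proof}
We have $|x_2|,|x_3|\le r\le\frac{11}{10}$. So
$\int_I|\dot x_1|\,dt\le\frac{11}{10}+C\kappa<\frac75$. Since $x_1$ goes from $0$
to $1$, its negative variation is less than $\frac15$. Let $t_0$ and $t_1$ be
the first and last times at which $x_1\in[\frac25,\frac35]$. On $[t_0,t_1]$ we
then have $x_1\in[\frac15,\frac45]$, hence $a(x_1)=0$, and the oscillation of $y$
on this interval is at most $\kappa r^{n+1}$.

The signed measure $d\mu=b(x_1)\dot x_1\,dt$ is supported in $[t_0,t_1]$. It has
mass $\chi(0)-\chi(1)=1$ and total variation at most $C$. Integrating by parts,
with $y(0)=0$ and $\chi(1)=0$, we get
\[
 Y=\int_I\chi(x_1)\dot y\,dt=\int y\,d\mu .
\]
Therefore $|y-Y|\le C\kappa r^{n+1}$ on $[t_0,t_1]$. Now \eqref{key} follows
from
\[
 z(1)=Y^2+\int(y-Y)^2\,d\mu+\kappa^2\int_Ix_2^{n-1}w_3\,dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
\emph{The curve $\gamma$ is length-minimizing.} Let $w$ be a control with the
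same end-point as $u$ and with $\|w\|_1\le1$. Then $z(1)=0$ and $r\le1$. As
$n\geq4$, \eqref{key} gives $|Y|\le C\kappa r^2\le r^2/2$ for small $\kappa$. By
the triangle inequality for integrals in $\R^2$,
\[
 \|w\|_1^2\ \geq\ (1+Y)^2+r^2\ \geq\ 1+2Y+r^2\ \geq\ 1=\|u\|_1^2 .
\]

\emph{It is strictly singular of corank $1$.} Linearizing the system, we find
\[
 d_uF(v)=\int_I\big(v_1-\kappa\chi(t)a(t)v_2,\ v_2,\ v_3,\ \kappa a(t)v_2,\ 0\big)\,dt,
 \qquad d_uJ(v)=\int_Iv_1\,dt .
\]
The functions $1$, $a$, $\chi a$ are linearly independent on $I$, as one sees at
$t=\frac12,1,0$. So the first four components of $d_uF$, together with $d_uJ$,
are linearly independent. This proves the claim. In particular $K+u^\perp=X$, so
$K$ has complements contained in $u^\perp$.

\emph{The domain has finite codimension.} Let $v\in W:=K\cap u^\perp$ and apply
\eqref{key} to $w=u+\eps v+e(\eps v)$, for which $x_1(1)=1$ and $r=O(\eps)$. We
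get
\[
 \phi(\eps v)=z(1)=\big(u,e(\eps v)\big)^2+O(\eps^n).
\]
The square is always $O(\eps^4)$, and it is zero if $E\subset u^\perp$. By
Lemma~\ref{red}, $W\subset A_n$ in the cases stated in the theorem.

\emph{Condition \eqref{goh} fails.} At points with $y=0$, the differential of
the flow of $f_1$ is the identity. So $\lambda(t)=dz$ is an adjoint curve. For
$x_1>\frac35$ we have $f_2=\tilde f_2$. By \eqref{brackets}, the bracket
$(\ad\,f_2)^{n-1}f_3$, which has length $n$, satisfies
\[
 \big\langle\lambda(t),(\ad\,f_2)^{n-1}f_3(\gamma(t))\big\rangle
 =\kappa^2(n-1)!\neq0,\qquad t>\tfrac35 .\qedhere
\]
\end{proof}

\begin{remark}
The gap in \cite{BMS} is in formulas (6.2) and (6.3), which identify the
intrinsic differentials of $(F,J)$ with restrictions of those of $F$. Keeping
$J$ fixed to second order requires $(u,v_2)=-\|v_1\|_2^2$, an equation that is
absent for $F$. For the variations of \cite{BMS}, supported in an interval of
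length $s$, it forces $v_2$ to be at least of order $s$, whereas the expansion
used there needs $v_2=O(s^3)$ \cite[Lemma 5.4]{BMS}. In our example, fixing the
energy gives $Y=-\frac12\|w-u\|_2^2$, and in \eqref{key} the term $Y^2$ then
dominates the contribution of the bracket. Assumption ii) removes this
obstruction, because it allows the energy to be corrected inside $W$.
\end{remark}

\end{document}
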